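# Percolation and connection times in multi-scale dynamic networks: a short proof by void probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Jahnel and Cali found the long-time limits of two occupation measures in mobile Poisson networks: the percolation time under two-scale mobility, and the $k$-hop connection time to sparse sinks. We give a short proof of both theorems. The moments of an occupation measure involve only finitely many snapshots of the network. Each snapshot is exactly Poisson, so it is enough to find the limits of their joint void probabilities. These are given by the volume of a finite union of translated sets, and volume is additive when the sets move apart.

## 1. Introduction

**Previous work.** The two limit theorems are Theorems 1 and 2 of Hirsch, Jahnel and Cali [1]. Their proof truncates percolation to a finite box and conditions on a σ-field of "persistent information". It then shows that conditional covariances vanish and identifies the limit of the conditional expectation. It uses fourteen auxiliary statements.

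For the first theorem, that proof also needs self-avoidance estimates for whole trajectories, a coupling of the fast nodes, and the mass-transport principle. For the second it needs a different σ-field in each of three regimes, Donsker's theorem, and two lemmas from Hirsch's analysis of the static model [3]. The sequel [2] extends the second theorem to connection intervals by the same conditional second-moment method. I know of no other proofs.

**What is new.** The contribution is the proof. We derive both theorems from one Poisson identity and two elementary lemmas, without any of the devices just listed. The three regimes of the second theorem are treated together until the last few lines.

The proof also gives slightly more. The first theorem holds for every bounded measurable observable and every intensity, and the step law need not be bounded or absolutely continuous. The second holds without a power-law relation between the parameters. Two constants printed in [1] need correcting; see Section 6.

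**Inputs and credit.** We use the marking, mapping, displacement and superposition theorems and Campbell's formula for Poisson processes [4], and the ordinary central limit theorem. The statement of the second theorem involves the stretch factor $\mu$ of static continuum percolation. As in [1], we take its existence from Yao, Chen and Guo [5]; this is (1) below. No result of [1], [2] or [3] is used.

The tools in Section 3 are classical in substance. Identity (2) is a finite-time form of the Wiener-sausage formula for detection times; see [6, Section 3]. Lemma 1 is the method of moments. Lemma 2 is the density argument used to prove mixing in ergodic theory; for related facts about couplings with fixed marginals, see [7, Section 2].

## 2. Statements

Fix $d\ge2$ and $r,\lambda>0$. (For $d=1$ there is no supercritical phase.) We write $|\cdot|$ for both Euclidean norm and Lebesgue measure, and $o$ for the origin.

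A *configuration* is a locally finite set $\varphi\subset\mathbb R^d$. Configurations carry the σ-field generated by the counts $\varphi(K)=\#(\varphi\cap K)$. Let $\Pi$ be the law of the homogeneous Poisson process of intensity $\lambda$.

The Gilbert graph $G(\varphi)$ joins points of $\varphi$ at distance at most $r$. Let $\pi(\varphi)$ be the indicator that $o$ lies in an infinite component of $G(\varphi\cup\{o\})$. Put $\theta=\int\pi\,d\Pi$, and let $\lambda_c$ be the infimum of the intensities with $\theta>0$.

In both models, nodes start from a configuration with law $\Pi$ and are displaced by i.i.d. paths. By the displacement theorem, they have law $\Pi$ at every fixed time. The symbol $\Rightarrow$ denotes convergence in distribution, as $T\to\infty$, of random measures on $[0,1]$ with the weak topology.

### 2.1. Two-scale mobility

Let $V_0,V_1,\dots$ be i.i.d. with an isotropic law $\kappa$ satisfying $\kappa(\{o\})=0$. Put
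$$U_j=V_j/|V_j|,\qquad S_j=\sum_{l<j}|V_l|,\qquad I_j=[S_j,S_{j+1}].$$
Almost surely $S_j\to\infty$. We measure time in units of the horizon $T$. The displacement of a node at time $t$ is then
$$\gamma_T(t)=\sum_{j\text{ even}}|I_j\cap[0,t]|\,U_j+T\sum_{j\text{ odd}}|I_j\cap[0,t]|\,U_j .$$
Thus the node travels successively along $V_0,TV_1,V_2,TV_3,\dots$. Let $X^T(t)$ be the node configuration at time $t$; it is called $X(tT)$ in [1].

The disjoint intervals $I_0,I_2,I_4,\dots$ are the node's *slow intervals*. A time outside them is *fast*. Put
$$\nu=\mathbb E\sum_{j\text{ even}}\delta_{S_j},\qquad \lambda^{\mathsf f}(t)=\lambda\,\mathbb P(t\text{ is fast}).$$
Let $\Psi$ be a Poisson process on $\mathbb R^d\times[0,1]\times\mathbb R^d$ with intensity $\lambda\,dx\,\nu(ds)\,\kappa(dv)$. The limiting birth–death process is
$$X^{\mathsf s}(t)=\{x+(t-s)v/|v| : (x,s,v)\in\Psi,\ s\le t\le s+|v|\}.$$

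**Theorem A.** *Let $F$ be a measurable function from configurations to $[0,1]$. Put $\bar F_t(\varphi)=\mathbb E F(\varphi\cup X')$, where $X'$ is Poisson with intensity $\lambda^{\mathsf f}(t)$. Then*
$$F(X^T(t))\,dt\ \Rightarrow\ \bar F_t(X^{\mathsf s}(t))\,dt .$$

The case $F=\pi$ gives [1, Theorem 1], where $\bar F_t(\varphi)$ is written $\theta(\varphi;\lambda^{\mathsf f}(t))$.

### 2.2. Connection to sinks

Now let $\lambda>\lambda_c$, so that the infinite component exists and is unique almost surely [8]. Write $\operatorname{dist}_\varphi(x,y)$ for the graph distance from $x$ to $y$ in $G(\varphi\cup\{x,y\})$.

By [5], there is a *stretch factor* $\mu\in(0,\infty)$ such that, for $X\sim\Pi$ and every $\varepsilon>0$,
$$\lim_{|y|\to\infty}\mathbb P\Big(o,y\text{ lie in the infinite component of }G(X\cup\{o,y\}),\ \Big|\frac{\operatorname{dist}_X(o,y)}{|y|}-\mu\Big|>\varepsilon\Big)=0. \tag{1}$$
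The result in [5] is stated for $r=1$ and gives exponential decay. General $r$ follows by scaling, and we do not need the rate. Let $B$ be the closed ball of radius $1/\mu$ about $o$.

Let $\Gamma$ be a rate-one continuous-time random walk from $o$ whose jumps have mean zero and identity covariance. This includes the isotropic jump laws with covariance trace $d$ used in [1]. The model has three independent ingredients:

- the nodes $X(\cdot)$, displaced by i.i.d. copies of $\Gamma$;
- the typical node $X_0(\cdot)$, a further copy of $\Gamma$;
- the static sinks $Y$, a Poisson process of intensity $\lambda_{\mathsf S}=c_0k^{-d}$, where $c_0>0$ is fixed and $k=k(T)\to\infty$.

Define
$$Z_T(t)=\mathbf 1\{\operatorname{dist}_{X(tT)}(X_0(tT),y)\le k\text{ for some }y\in Y\},\qquad \psi(m)=\theta\big(1-(1-\theta)^m\big).$$

**Theorem B.** *Suppose that $\sqrt T/k\to\sigma\in[0,\infty]$. If $\sigma=\infty$, then*
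$$Z_T(t)\,dt\ \Rightarrow\ \theta\big(1-e^{-c_0\theta|B|}\big)\,dt.$$
*If $\sigma<\infty$, then*
$$Z_T(t)\,dt\ \Rightarrow\ \psi\big(Y'(B+\sigma W_t)\big)\,dt,$$
*where $Y'$ is a Poisson process of intensity $c_0$ and $W$ is an independent standard Brownian motion.*

In [1, Theorem 2] one has $\lambda_{\mathsf S}=T^{-\alpha}$ with $\alpha>0$, so $\sqrt T/k=c_0^{-1/d}T^{1/2-\alpha/d}$. Its three regimes are as follows.

- Dense sinks, $\alpha<d/2$: here $\sigma=\infty$.
- Critical density, $\alpha=d/2$: here $\sigma=c_0^{-1/d}$.
- Sparse sinks, $\alpha>d/2$: here $\sigma=0$, and the limit is $\psi(N)\,dt$ with $N$ Poisson of mean $c_0|B|$.

## 3. One identity and two lemmas

Mark each point $x$ of a Poisson process of law $\Pi$ with an independent copy $(D_1^x,\dots,D_n^x)$ of a random tuple $(D_1,\dots,D_n)$ of vectors. Let $\eta_i$ be the set of displaced points $x+D_i^x$. Each $\eta_i$ has law $\Pi$, and for bounded Borel sets $K_1,\dots,K_n$,
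$$\mathbb P\big(\eta_i(K_i)=0\text{ for all }i\big)=\exp\Big(-\lambda\,\mathbb E\Big|\bigcup_i(K_i-D_i)\Big|\Big). \tag{2}$$
Indeed, by the marking theorem, the number of points $x$ with $x\in\bigcup_i(K_i-D_i^x)$ is Poisson with mean $\lambda\,\mathbb E|\bigcup_i(K_i-D_i)|$.

**Lemma 1 (finitely many times suffice).** *Let $f_T$ and $f$ be jointly measurable $[0,1]$-valued random processes on $[0,1]$. Suppose that*
$$\mathbb E\prod_{i=1}^n f_T(t_i)\to\mathbb E\prod_{i=1}^n f(t_i)$$
*for all $n$ and all $0<t_1<\dots<t_n<1$. Then $f_T(t)\,dt\Rightarrow f(t)\,dt$.*

*Proof.* For continuous $g_1,\dots,g_n$, Fubini's theorem gives
$$\mathbb E\prod_i\int_0^1 g_i f_T\,dt=\int_{[0,1]^n}\prod_i g_i(t_i)\ \mathbb E\prod_i f_T(t_i)\ dt_1\cdots dt_n .$$
Almost every tuple has distinct coordinates in $(0,1)$. By dominated convergence, the expression therefore tends to the corresponding one for $f$.

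The measures $\tau$ on $[0,1]$ of mass at most one form a compact metrizable space. By Stone–Weierstrass, the constants and the functions $\tau\mapsto\prod_i\int g_i\,d\tau$ span a dense subspace of its continuous functions. ∎

**Lemma 2 (void probabilities suffice).** *Let $(\eta_1^T,\dots,\eta_n^T)$ and $(\eta_1,\dots,\eta_n)$ be tuples of random configurations, each coordinate having law $\Pi$. Suppose that for all bounded Borel sets $K_i$,*
$$\mathbb P\big(\eta_i^T(K_i)=0\text{ for all }i\big)\to\mathbb P\big(\eta_i(K_i)=0\text{ for all }i\big).$$
*Then, for all bounded measurable $F_1,\dots,F_n$,*
$$\mathbb E\prod_iF_i(\eta_i^T)\to\mathbb E\prod_iF_i(\eta_i). \tag{3}$$

*Proof.* The void events $\{\varphi(K)=0\}$ are closed under finite intersections and include the whole space. They generate the σ-field, since $\varphi(K)$ is the limit as $l\to\infty$ of the number of half-open dyadic cubes $Q$ of side $2^{-l}$ with $\varphi(K\cap Q)\ne0$. By the π–λ theorem, their indicators span a dense subspace of $L^1(\Pi)$.

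By hypothesis, (3) holds when all $F_i$ are void indicators. Both sides are linear in each $F_i$. Replacing $F_i$ by $F_i'$ changes either side by at most
$$\|F_i-F_i'\|_{L^1(\Pi)}\prod_{j\ne i}\|F_j\|_\infty,$$
which does not depend on $T$. So (3) extends by density to arbitrary bounded $F_1$, then to arbitrary bounded $F_2$, and so on. ∎

Lemma 2 requires neither continuity nor locality of the $F_i$, so it applies directly to the percolation indicator $\pi$.

## 4. Proof of Theorem A

Fix $0<t_1<\dots<t_n<1$ and bounded Borel sets $K_1,\dots,K_n$. Let $X_1',\dots,X_n'$ be Poisson processes of intensities $\lambda^{\mathsf f}(t_1),\dots,\lambda^{\mathsf f}(t_n)$, independent of each other and of $\Psi$. We compare the void probabilities of
$$\eta_i^T=X^T(t_i)\qquad\text{and}\qquad \eta_i=X^{\mathsf s}(t_i)\cup X_i'.$$

**The limit.** Since $V_j$ is independent of $S_j$, every measurable $h\ge0$ satisfies
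$$\iint h(s,v)\,\nu(ds)\,\kappa(dv)=\mathbb E\sum_{j\text{ even}}h(S_j,V_j). \tag{4}$$
Apply this to $\mathbf 1\{s\le t\le s+|v|\}$. The mapping theorem then shows that $X^{\mathsf s}(t)$ is Poisson with intensity $\lambda-\lambda^{\mathsf f}(t)$. Hence each $\eta_i$ has law $\Pi$.

Now put
$$h(s,v)=\Big|\bigcup_{i:\ s\le t_i\le s+|v|}\big(K_i-(t_i-s)v/|v|\big)\Big|,\qquad L=\sum_{j\text{ even}}h(S_j,V_j)+\sum_{i:\ t_i\text{ fast}}|K_i| .$$
Here $h(s,v)$ is the volume of the set of birthplaces $x$ for which the particle $(x,s,v)$ is alive and in $K_i$ at time $t_i$ for some $i$. Therefore, by (4),
$$\mathbb P\big(\eta_i(K_i)=0\text{ for all }i\big)=\exp\Big(-\lambda\iint h\,d\nu\,d\kappa-\sum_i\lambda^{\mathsf f}(t_i)|K_i|\Big)=e^{-\lambda\mathbb EL}. \tag{5}$$

**The moving nodes.** For fixed $s<t$, let $\ell_j=|I_j\cap[s,t]|$. Then
$$\gamma_T(t)-\gamma_T(s)=\sum_{j\text{ even}}\ell_jU_j+T\sum_{j\text{ odd}}\ell_jU_j ,$$
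where both sums are finite and do not depend on $T$.

Condition on all the lengths $|V_j|$. This fixes the intervals $I_j$, and the directions $U_j$ remain independent and uniform on the sphere. Unless $s$ and $t$ lie in a common slow interval, some odd $j$ has $\ell_j>0$. The second sum is then nonzero almost surely, since the law of $U_j$ has no atoms for $d\ge2$. Thus, almost surely,
$$|\gamma_T(t)-\gamma_T(s)|\to\infty\quad\text{unless $s$ and $t$ lie in a common slow interval.} \tag{6}$$

Group together the indices $i$ whose times $t_i$ lie in a common slow interval, and let each fast time form its own group. By (6), the sets $K_i-\gamma_T(t_i)$ from different groups are almost surely disjoint for all large $T$.

For $t_i$ in a slow interval $I_j$ we have $\gamma_T(t_i)=\gamma_T(S_j)+(t_i-S_j)U_j$. The common shift $\gamma_T(S_j)$ does not affect volume, so the union over this group has volume $h(S_j,V_j)$. Adding the volumes of the groups gives, almost surely,
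$$\Big|\bigcup_i\big(K_i-\gamma_T(t_i)\big)\Big|=L\quad\text{for all large }T.$$
The left side is at most $\sum_i|K_i|$. By (2) and bounded convergence, the joint void probabilities of the $\eta_i^T$ converge to (5).

Lemma 2, followed by integrating out the independent processes $X_i'$, gives
$$\mathbb E\prod_iF(X^T(t_i))\to\mathbb E\prod_iF\big(X^{\mathsf s}(t_i)\cup X_i'\big)=\mathbb E\prod_i\bar F_{t_i}(X^{\mathsf s}(t_i)).$$
Lemma 1 completes the proof. ∎

## 5. Proof of Theorem B

Realize the sinks as $Y=kY'$, where $Y'$ is a fixed Poisson process of intensity $c_0$. Fix $0<t_1<\dots<t_n<1$. By Lemma 1, it suffices to compute the limit of $\mathbb E\prod_iZ_T(t_i)$.

Let $R_T(t)=Y\cap(X_0(tT)+kB)$ be the set of sinks within distance $k/\mu$ of the typical node. Its size is
$$N_T(t)=Y'\big(B+X_0(tT)/k\big).$$
With the convention $\max\emptyset=0$, put
$$\widetilde Z_T(t)=\pi\big(X(tT)-X_0(tT)\big)\,\max_{y\in R_T(t)}\pi\big(X(tT)-y\big).$$
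This is the indicator that the typical node and at least one sink in $R_T(t)$ both percolate.

### Step 1. For each $t$, $\mathbb P(Z_T(t)\ne\widetilde Z_T(t))\to0$

Seen from $X_0(tT)$, the nodes and sinks have the law of $(X,kY')$, where $X\sim\Pi$ is independent of $Y'$. In these coordinates, $Z_T(t)$ and $\widetilde Z_T(t)$ are the maxima over $u\in Y'$ of
$$\mathbf 1\{\operatorname{dist}_X(o,ku)\le k\}\qquad\text{and}\qquad \pi(X)\,\pi(X-ku)\,\mathbf 1\{u\in B\},$$
respectively. Let $p_k(u)$ be the probability that these two indicators differ. A union bound and Campbell's formula give
$$\mathbb P\big(Z_T(t)\ne\widetilde Z_T(t)\big)\le c_0\int p_k(u)\,du .$$
Both indicators vanish for $|u|>\max(r,1/\mu)$. It therefore suffices to show that $p_k(u)\to0$ whenever $|u|\notin\{0,1/\mu\}$.

A disagreement with $\pi(X)=\pi(X-ku)=1$ has probability tending to zero by (1), applied with $\varepsilon<\big|\mu-1/|u|\big|$.

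A disagreement with $\pi(X)=0$ requires a path from $o$ to $ku$. The component of $o$ in $G(X\cup\{o\})$ is then finite but contains a point of norm at least $k|u|-r$. These events decrease to the empty set as $k\to\infty$. The case $\pi(X-ku)=0$ is the same after translation.

### Step 2. The percolation indicators become independent

We show that
$$\mathbb E\prod_i\widetilde Z_T(t_i)-\mathbb E\prod_i\psi(N_T(t_i))\to0. \tag{7}$$

Call a pair $(i,z)\in\{1,\dots,n\}\times\mathbb R^d$ a *probe*, with *outcome* $\pi(X(t_iT)-z)$. Call a list of probes *separated* if any two entries with the same index $i$ have locations at least $\sqrt k$ apart. Let $\delta_m(T)$ be the supremum, over deterministic separated lists of length $m$, of the total variation distance between the law of the outcomes and that of $m$ independent Bernoulli($\theta$) variables. We claim that $\delta_m(T)\to0$ for each $m$.

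For each $T$, choose any separated list $(i_a,z_a)_{a\le m}$. The configurations $X(t_{i_a}T)-z_a$ are of the form in (2), with
$$D_a=\Gamma(t_{i_a}T)-z_a.$$
For $a\ne b$ we have $|D_a-D_b|\to\infty$ in probability. When $i_a=i_b$, this follows from separation. When $i_a\ne i_b$, it follows from stationarity of increments and
$$\lim_{s\to\infty}\ \sup_{z}\ \mathbb P(|\Gamma(s)-z|\le C)=0\qquad\text{for every }C.$$
The last statement holds because, by the central limit theorem, the distribution function of the first coordinate of $\Gamma(s)/\sqrt s$ converges uniformly to the normal one.

Hence, for bounded Borel sets $K_a$, the sets $K_a-D_a$ are disjoint with probability tending to one. By (2), the joint void probabilities tend to $\prod_ae^{-\lambda|K_a|}$, which are those of independent Poisson processes. Lemma 2 with $F_a\in\{\pi,1-\pi\}$ shows that the outcomes converge in law to independent Bernoulli($\theta$) variables. The lists were arbitrary, so the claim follows.

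Now condition on $(X_0,Y)$, which is independent of the nodes. Consider the list of all probes $(i,z)$ with $z\in\{X_0(t_iT)\}\cup R_T(t_i)$. The product $\prod_i\widetilde Z_T(t_i)$ is a $\{0,1\}$-valued function of their outcomes. If the outcomes were independent Bernoulli($\theta$), its mean would be $\prod_i\psi(N_T(t_i))$.

For each $i$, shift the probe locations by $-X_0(t_iT)$ and divide by $k$. The result has the law of $\{o\}\cup(Y'\cap B)$, which does not depend on $T$ and consists of finitely many distinct points. So the list is separated with probability tending to one, and its mean length is $n(1+c_0|B|)$. By Markov's inequality, for every $m$ the absolute value of the difference in (7) is at most
$$\max_{l\le m}\delta_l(T)+\mathbb P(\text{the list is not separated})+\frac{n(1+c_0|B|)}{m}.$$
Letting $T\to\infty$ and then $m\to\infty$ proves (7).

### Step 3. The three regimes

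Define
$$H(w_1,\dots,w_n)=\mathbb E\prod_i\psi\big(Y'(B+w_i)\big).$$
This function is bounded. It is continuous because $Y'$ almost surely has no point on the boundary of a given ball. Steps 1 and 2 give
$$\mathbb E\prod_iZ_T(t_i)=\mathbb E\,H\Big(\frac{X_0(t_1T)}k,\dots,\frac{X_0(t_nT)}k\Big)+o(1). \tag{8}$$
By the central limit theorem, applied to the $n$ independent increments, $(X_0(t_iT)/\sqrt T)_{i\le n}$ converges in law to $(W_{t_i})_{i\le n}$.

If $\sigma<\infty$, then (8) tends to
$$\mathbb EH(\sigma W_{t_1},\dots,\sigma W_{t_n})=\mathbb E\prod_i\psi\big(Y'(B+\sigma W_{t_i})\big).$$

If $\sigma=\infty$, the balls $B+X_0(t_iT)/k$ are disjoint with probability tending to one, because the $W_{t_i}$ are almost surely distinct. Poisson counts in disjoint sets are independent, so (8) tends to
$$\big(\mathbb E\psi(Y'(B))\big)^n=\Big(\theta\big(1-e^{-c_0\theta|B|}\big)\Big)^n .$$

In both cases Lemma 1 gives the stated limit. ∎

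## 6. Two constants in the original statements

These remarks concern the arXiv version of [1] and are not needed for the proofs.

**The birth intensity.** In [1, Section 2.2], the intensity of the birth–death process is printed with an extra factor $\nu([0,1])^{-1}$. This is a misprint. The intensity of $X^{\mathsf s}(t)$ stated in that section, and the intensity computed in the proof of [1, Proposition 6], both correspond to $\lambda\,dx\,\nu(ds)\,\kappa(dv)$, as used here.

**The Brownian scale.** The critical case of [1, Theorem 2] is printed with $W_t$ where Theorem B has $c_0^{-1/d}W_t$. The two agree when $c_0=1$. Otherwise the factor is necessary. Indeed, the Poisson generating functional gives
$$\mathbb E(1-\theta)^{Y'(B+w)+Y'(B+w')}=\exp\big(-2c_0\theta|B|+c_0\theta^2|(B+w)\cap(B+w')|\big).$$
Taking $w=\sigma W_s$ and $w'=\sigma W_t$ shows that the second moment of the total mass of the limit is strictly decreasing in $\sigma$. Different values of $\sigma$ therefore give different laws. After rescaling space by $c_0^{1/d}$, our constant agrees with the normalization in the authors' sequel [2].
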